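\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On the Jacobian of a Deep Gaussian Network:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pastur proved that the singular value distribution of the input-output
Jacobian of a wide neural network with Gaussian weights and biases has, with
probability 1, the limit predicted by Pennington, Schoenholz and Ganguli. We
give a short proof of this theorem which assumes no limit theorem of random
matrix theory or free probability. Once one direction is removed from a layer,
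every coefficient of the characteristic polynomial becomes a convex combination
of squared Gaussian determinants, up to an explicit factor. By Jensen's
inequality it differs from that factor by at most a power of the width. This
crude estimate gives the convergence and the formula for the limit at the same
time.
\end{abstract}

\section{Introduction}

The spectrum of the Jacobian of a randomly initialized neural network describes
how the network distorts small perturbations of its input, and it is used to
choose the initialization \cite{PSG}. We consider a fully connected network of
fixed depth $L$ and large width $n$. It transforms an input
$x^0\in\mathbb{R}^n$ by the rule
\begin{equation}\label{rec}
y^l=n^{-1/2}X^lx^{l-1}+b^l,\qquad x^l_j=\varphi(y^l_j),\qquad l=1,\dots,L.
\end{equation}
The entries of the $n\times n$ matrices $X^l$ are standard Gaussian, the
components of the vectors $b^l$ are centered Gaussian of variance
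$\sigma_b^2$, and all these variables are independent. The networks of all
widths are defined on one probability space. For instance, $X^l$ and $b^l$ may
be the initial blocks of infinite arrays, as in \cite{Pa}, but the joint law for
different $n$ will play no role.

The Jacobian of the map $x^0\mapsto x^L$ is
\begin{equation}\label{jac}
J_n^L=n^{-L/2}D^LX^L\cdots D^1X^1,\qquad
D^l=\mathrm{diag}\{\varphi'(y^l_j)\}_{j=1}^n,
\end{equation}
and we set
\begin{equation}\label{MK}
M_n^L=J_n^L(J_n^L)^T,\qquad K_n^l=(D^l)^2 .
\end{equation}
We write $A\ge0$ if $A$ is real symmetric and positive semidefinite. The
Normalized Counting Measure (NCM) of an $n\times n$ matrix $A\geq0$ with
eigenvalues $\lambda_1,\dots,\lambda_n$ is
$\nu_A=n^{-1}\sum_i\delta_{\lambda_i}$. The problem is to find the limit of
$\nu_{M_n^L}$ as $n\to\infty$.

A formula for the limit was derived in \cite{PSG} on the assumption that the
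factors in (\ref{jac}) are asymptotically free. The assumption needs proof,
because $D^l$ is a function of $X^l$. Pastur \cite{Pa} established the formula,
with convergence with probability 1, by interpolating between $D^l$ and a matrix
independent of $X^l$ and then analyzing the resolvent. Pastur and Slavin
\cite{PS} gave another resolvent proof, which covers non-Gaussian weights. Yang
\cite{Ya} deduced the freeness from his Master Theorem for tensor programs, and
a genus expansion for polynomial nonlinearities is developed in \cite{MHS}. For
Haar orthogonal weights, Collins and Hayase \cite{CH} isolated the dependence in
one direction of each layer, discarded that direction, and applied the asymptotic
freeness of Haar matrices.

The last idea adapts at once to Gaussian weights, and we use it. It gives the
shortest reduction known to us, but it leaves the limit theorem for independent
factors to be proved. That is usually done either through asymptotic freeness
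and the multiplicativity of the $S$-transform \cite{MS}, or through resolvent
identities, variance bounds and the solvability of a system of functional
equations \cite{CoHa,Pa}. The purpose of this paper is to replace all of this by
two lemmas of a few lines each. They concern the coefficients $e_j(A)$ defined by
\begin{equation}\label{ej}
\det(1+tA)=\sum_{j=0}^n e_j(A)t^j .
\end{equation}
The first says that for a standard Gaussian matrix $X$ and non-random
$K,R\ge 0$,
\begin{equation}\label{idea}
e_j\big(n^{-1}K^{1/2}XRX^TK^{1/2}\big)\quad\text{equals}\quad
\frac{j!}{n^j}\,e_j(K)\,e_j(R)
\end{equation}
up to a power of $n$, with high probability. The second says that the position
of the largest term in (\ref{ej}) gives the Stieltjes transform of $\nu_A$ at
$-1/t$, and that errors by a power of $n$ do not matter. The main tools are the
Cauchy--Binet formula and the inequalities of Jensen, Newton and Hoeffding. We
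need no interpolation, smoothing, truncation, bound on the norm of $X$, or
expansion of moments, and we do not have to solve a functional equation.

Several ingredients have a history. That the expectation of the left side of
(\ref{idea}) factorizes is a basic fact of finite free probability \cite{MSS}.
Convexity was used to bound random Gaussian determinants from below by Barvinok
\cite{Ba}. The link between the coefficients of real-rooted polynomials and the
distribution of their zeros goes back to \cite{VFO}, and its form in terms of
ratios of coefficients and the $S$-transform is due to \cite{AFPU}. Our second
lemma is a finite-$n$ version of this link. It is proved by the Bernoulli
representation of Harper \cite{Ha}, which was applied to these questions in
\cite{JKM}; see also \cite{JM} for fluctuations of the coefficients of sample
covariance matrices. What we have not found in the literature is the use of the
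two-sided bound (\ref{idea}) to obtain the almost sure limit for the random
matrices themselves. No result of the works cited so far is assumed below.

In Section 2 we state the theorem and reduce it to the case of one layer.
Section 3 treats that case and contains the lemmas.

\section{Main Result and its Proof}

The limit is expressed through the following operation of \cite{Pa}. Let $X_n$
be an $n\times n$ standard Gaussian matrix. Let $K_n,R_n\ge0$ be independent of
$X_n$, with NCMs converging weakly to probability measures
$\nu_K,\nu_R\neq\delta_0$ on $[0,\infty)$. Then $\nu_K\diamond\nu_R$ denotes the
almost sure limit of the NCM of
\begin{equation}\label{model}
n^{-1}K_n^{1/2}X_nR_nX_n^TK_n^{1/2},
\end{equation}
or of $n^{-1}R_n^{1/2}X_n^TK_nX_nR_n^{1/2}$, which has the same eigenvalues. The
existence of this limit is a special case of Theorem \ref{t:layer} below.

To describe the operation, associate with a probability measure $\nu$ on
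$[0,\infty)$ the quantities
\begin{equation}\label{psi}
\psi_\nu(t)=\int\frac{t\lambda}{1+t\lambda}\,\nu(d\lambda),\quad t>0,
\qquad p_\nu=\nu((0,\infty)).
\end{equation}
If $\nu\ne\delta_0$, then $\psi_\nu$ is an increasing homeomorphism of
$(0,\infty)$ onto $(0,p_\nu)$, and we denote its inverse by $\tau_\nu$. We
abbreviate $\psi_{\nu_A}$ to $\psi_A$, and likewise for $\tau$ and $p$. The
Stieltjes transform $f_\nu(z)=\int(\lambda-z)^{-1}\nu(d\lambda)$ is analytic off
$[0,\infty)$, and
\begin{equation}\label{stiel}
\psi_\nu(t)=1-t^{-1}f_\nu(-1/t).
\end{equation}
Hence $\nu$ is determined by the values of $\psi_\nu$, or of $\tau_\nu$, on any
open interval. Theorem \ref{t:layer} shows that
\begin{equation}\label{dia}
\tau_{\nu_K\diamond\nu_R}(a)=\frac{\tau_K(a)\,\tau_R(a)}{a},\qquad
0<a<\min\{p_K,p_R\}.
\end{equation}
In particular, $\diamond$ is commutative and associative.

The following is Theorem 2.1 of \cite{Pa}, with the formula for the limit added.
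Throughout, $\gamma$ is a standard Gaussian random variable.

\begin{theorem}\label{t:main}
Let $M_n^L$ be defined by (\ref{rec})--(\ref{MK}). Suppose that $\varphi$ is
piecewise differentiable, that $\varphi$ and $\varphi'$ are bounded, and that
$\varphi'$ does not vanish identically. Let the input be non-random, or
independent of the weights and biases, and let
\begin{equation}\label{q1}
n^{-1}\|x^0\|^2+\sigma_b^2\to q^1,\qquad 0<\sigma_b^2<q^1<\infty,
\end{equation}
with probability 1. Put
\begin{equation}\label{ql}
q^{l}=\E\{\varphi^2(\gamma\sqrt{q^{l-1}})\}+\sigma_b^2,\qquad l\ge2,
\end{equation}
and let $\nu_{K^l}$ be the law of $(\varphi'(\gamma\sqrt{q^l}))^2$. Then, with
probability 1, $\nu_{M_n^L}$ converges weakly to the non-random measure
\begin{equation}\label{limit}
\nu_{M^L}=\nu_{K^1}\diamond\cdots\diamond\nu_{K^L}\diamond\delta_1 .
\end{equation}
This measure is determined by
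\begin{equation}\label{tauL}
\tau_{M^L}(a)=\frac{a}{1-a}\prod_{l=1}^L\frac{\tau_{K^l}(a)}{a},\qquad
0<a<\min_l p_{K^l}.
\end{equation}
\end{theorem}

\begin{remark}
(i) The term $\sigma_b^2$ in (\ref{ql}) is missing from formula (2.5) of
\cite{Pa}. This is a misprint: the term is present in Lemma 3.11 there, on which
that formula rests.

(ii) The $S$-transform of $\nu$ is given by
$S_\nu(-a)=(1-a)a^{-1}\tau_\nu(a)$. Thus (\ref{tauL}) is the formula
$S_{M^L}(m)=(1+m)^{-L}\prod_l S_{K^l}(m)$ of \cite{PSG}. The functional
equations of \cite{Pa} are recovered in Corollary \ref{c:system}.

(iii) The values given to $\varphi'$ at its exceptional points are irrelevant,
since the $y_j^l$ have densities. If the limit in (\ref{q1}) is random, the
theorem applies conditionally on the inputs.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
On each interval of differentiability $\varphi$ is Lipschitz, and on one of them
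it is not constant. So $\varphi'\ne0$ on a set of positive Lebesgue measure, and
$\nu_{K^l}\ne\delta_0$. By Lemma \ref{l:forward}, $\nu_{K_n^l}\to\nu_{K^l}$ with
probability 1.

We argue by induction, starting from $M_n^0=1$ and $\nu_{M^0}=\delta_1$. Suppose
that $\nu_{M_n^{l-1}}\to\nu_{M^{l-1}}\ne\delta_0$ with probability 1. We have
\[
M_n^l=n^{-1}D^lX^lM_n^{l-1}(X^l)^TD^l ,
\]
and replacing $D^l$ by $(K_n^l)^{1/2}$ only conjugates this matrix by a diagonal
matrix of signs. Let $\mathcal F_n$ be generated by $x^0$, the first $l-1$
layers and $b^l$. It is independent of $X^l$, both $M_n^{l-1}$ and $x^{l-1}$ are
$\mathcal F_n$-measurable, and $K_n^l$ is a function of $b^l$ and $X^lx^{l-1}$.
Theorem \ref{t:layer} therefore gives, with probability 1,
\[
\nu_{M_n^l}\to\nu_{M^l}:=\nu_{K^l}\diamond\nu_{M^{l-1}}\ne\delta_0 .
\]
This proves (\ref{limit}). Formula (\ref{tauL}) follows from (\ref{dia}) and
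$\tau_{\delta_1}(a)=a/(1-a)$.
\end{proof}

\section{Auxiliary Results}

The next theorem describes the action of one layer. For $x_n=0$ it concerns the
independent model (\ref{model}), so it both justifies the definition of
$\diamond$ and shows that the dependence present in the network does not change
the limit.

\begin{theorem}\label{t:layer}
For every $n$, let $X_n$ be an $n\times n$ standard Gaussian matrix and
$\mathcal F_n$ a $\sigma$-algebra independent of it. Assume that:

\smallskip
(a) the vector $x_n\in\mathbb{R}^n$ and the $n\times n$ matrix $R_n\ge0$ are
$\mathcal F_n$-measurable;

\smallskip
(b) the $n\times n$ matrix $K_n\ge0$ is measurable with respect to the
$\sigma$-algebra $\mathcal G_n$ generated by $\mathcal F_n$ and $X_nx_n$;

\smallskip
(c) with probability 1, $\nu_{K_n}$ and $\nu_{R_n}$ converge weakly to
non-random probability measures $\nu_K\ne\delta_0$ and $\nu_R\ne\delta_0$.

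\smallskip\noindent
Then the NCM of $M_n=n^{-1}K_n^{1/2}X_nR_nX_n^TK_n^{1/2}$ converges weakly with
probability 1. The limit is the unique probability measure $\nu$ on $[0,\infty)$
such that
\begin{equation}\label{char}
\psi_\nu(t(a))=a,\qquad t(a):=\frac{\tau_K(a)\tau_R(a)}{a},\qquad
0<a<p:=\min\{p_K,p_R\}.
\end{equation}
\end{theorem}

\begin{remark}
Unlike Theorem 3.1 of \cite{Pa}, this statement puts no bound on the norms or
moments of $K_n$ and $R_n$. On the other hand, the Gaussian law is essential to
the proof, which does not give the universality result of \cite{PS}.
\end{remark}

We use three elementary inequalities.

\emph{Hoeffding's inequality} \cite{Ho}. If $S$ is a sum of $n$ independent
random variables with values in $[0,1]$ and $s\ge0$, then each of the events
$S-\E S\ge ns$ and $S-\E S\le-ns$ has probability at most $e^{-2ns^2}$.

\emph{Newton's inequalities} \cite[Theorem 51]{HLP}. The numbers
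$E_j=e_j(A)/\binom nj$ satisfy $E_j^2\ge E_{j-1}E_{j+1}$ for $0<j<n$. For
$A\ge0$ we have $e_j(A)>0$ exactly when $j\le\rank A$, and it follows that
\begin{equation}\label{newton}
j\,e_j(A)/e_{j-1}(A)\ \text{ is non-increasing in } j,\qquad 1\le j\le\rank A .
\end{equation}

\emph{The rank inequality.} For $A,B\ge0$ and $t>0$,
\begin{equation}\label{rank}
|\psi_A(t)-\psi_B(t)|\le n^{-1}\rank(A-B).
\end{equation}
Indeed, $n(\psi_A(t)-\psi_B(t))$ is the trace of $(1+tB)^{-1}-(1+tA)^{-1}$, a
matrix of norm at most 1 and of the same rank as $A-B$.

\begin{proof}[Proof of Theorem \ref{t:layer}]
\emph{Step 1: removing one direction} (cf. \cite{CH}). Let $P_n$ be the
orthogonal projection onto $x_n^\perp$, and put
\[
R_n'=P_nR_nP_n,\qquad M_n'=n^{-1}K_n^{1/2}X_nR_n'X_n^TK_n^{1/2}.
\]
The matrix $R_n-R_n'=(1-P_n)R_n+P_nR_n(1-P_n)$ has rank at most 2, and hence so
does $M_n-M_n'$. By (\ref{rank}), passing to the primed matrices changes $\psi$
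by at most $2/n$.

Given $\mathcal F_n$, the matrix $X_nP_n$ and the vector $X_nx_n$ are jointly
Gaussian and uncorrelated, hence independent. Now $X_nR_n'X_n^T$ involves $X_n$
only through $X_nP_n$. So, given $\mathcal G_n$, the matrices $K_n$ and $R_n'$
are fixed and $M_n'$ has the same law as if $X_n$ were a new standard Gaussian
matrix. Apply Lemma \ref{l:coef} conditionally on $\mathcal G_n$, and then the
Borel--Cantelli lemma. With probability 1, for all large $n$ and all
$j=0,\dots,n$,
\begin{equation}\label{sand}
n^{-12}c_j\le e_j(M_n')\le n^3c_j,\qquad c_j=j!\,n^{-j}e_j(K_n)e_j(R_n').
\end{equation}
Fix a realization for which (\ref{sand}) and (c) hold. For it,
$\psi_{K_n}\to\psi_K$ and $\psi_{R_n'}\to\psi_R$ pointwise. The rest of the proof
is deterministic.

\emph{Step 2: the largest term.} Fix $a\in(0,p)$ and let $k=\lceil an\rceil$.
For a sufficiently large $t$, both $\psi_K(t)$ and $\psi_R(t)$ exceed $a$. Since
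$\rank A\ge n\psi_A(t)$, the ranks of $K_n$ and $R_n'$ are at least $k$ for large
$n$. We may therefore define the positive numbers
\[
u_n=\frac{e_{k-1}(K_n)}{e_k(K_n)},\qquad
v_n=\frac{e_{k-1}(R_n')}{e_k(R_n')},\qquad
t_n=\frac nk\,u_nv_n .
\]
Consider the three sequences, indexed by $j=0,\dots,n$,
\begin{equation}\label{three}
u_n^j\,e_j(K_n),\qquad v_n^j\,e_j(R_n'),\qquad (u_n/k)^j\,j!\,e_j(K_n).
\end{equation}
In each of them the ratio of the $j$th term to the preceding one is
non-increasing by (\ref{newton}), up to the index after which all terms vanish.
The ratio equals 1 at $j=k$. So each sequence attains its maximum at $j=k$. The
same is true of the product of the last two, which is $t_n^jc_j$. Hence
(\ref{sand}) gives
\begin{equation}\label{peakM}
t_n^j\,e_j(M_n')\le n^{15}\,t_n^k\,e_k(M_n'),\qquad j=0,\dots,n .
\end{equation}
Lemma \ref{l:peak}, applied to the first two sequences in (\ref{three}) and to
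(\ref{peakM}), yields
\[
\psi_{K_n}(u_n)\to a,\qquad \psi_{R_n'}(v_n)\to a,\qquad \psi_{M_n'}(t_n)\to a .
\]
The functions $\psi_{K_n}$ are increasing and converge to the strictly increasing
function $\psi_K$, so $u_n\to\tau_K(a)$. Likewise $v_n\to\tau_R(a)$, and thus
$t_n\to t(a)$. Since $0\le t\psi_A'(t)\le1$ for every $A\ge0$, we conclude that
\begin{equation}\label{conv}
\psi_{M_n}(t(a))\to a,\qquad 0<a<p .
\end{equation}

\emph{Step 3: the limit.} Regard $\nu_{M_n}$ as probability measures on the
compact space $[0,\infty]$, and let $\nu$ be any of their limit points. The
integrand in (\ref{psi}) is continuous on $[0,\infty]$, with the value 1 at
infinity. So (\ref{conv}) gives (\ref{char}), and in particular
$\nu(\{\infty\})\le a$ for every $a\in(0,p)$. Hence $\nu$ is concentrated on
$[0,\infty)$. The function $t(a)$ is continuous, and it is injective by
(\ref{char}). Thus (\ref{char}) prescribes $\psi_\nu$ on an open interval, which
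determines $\nu$ by (\ref{stiel}). The limit point is therefore unique and
non-random, and $\nu_{M_n}\to\nu$ weakly on $[0,\infty)$.
\end{proof}

We now prove the two lemmas used above. The first is the precise form of
(\ref{idea}).

\begin{lemma}\label{l:coef}
Let $K,R\ge0$ be non-random $n\times n$ matrices and $X$ an $n\times n$ standard
Gaussian matrix. Put $M=n^{-1}K^{1/2}XRX^TK^{1/2}$ and
$c_j=j!\,n^{-j}e_j(K)e_j(R)$. There is an absolute constant $C$ such that, with
probability at least $1-Cn^{-3/2}$,
\[
n^{-12}c_j\le e_j(M)\le n^3c_j\qquad\text{for all } j=0,\dots,n.
\]
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. The law of $X$ is invariant under
orthogonal transformations on both sides, so we may take $K$ and $R$ diagonal.
Since $e_j(M)$ is the sum of the principal minors of order $j$, the
Cauchy--Binet formula gives
\[
e_j(M)=n^{-j}\sum_{|I|=|J|=j}K_IR_J\,(\det X_{IJ})^2 .
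\]
Here $K_I=\prod_{i\in I}K_{ii}$, $R_J=\prod_{i\in J}R_{ii}$, and $X_{IJ}$ is the
submatrix with rows $I$ and columns $J$. The weights $K_IR_J$ sum to
$e_j(K)e_j(R)$. If $c_j=0$, then $e_j(M)=0$ and there is nothing to prove.
Otherwise $\theta_j=e_j(M)/c_j$ is a convex combination, with non-random
weights, of the variables $(\det X_{IJ})^2/j!$.

By Gram--Schmidt orthogonalization of the rows, each of these variables has the
law of $Z_j=\prod_{i=1}^j(\chi_i^2/i)$, where the $\chi_i^2$ are independent
chi-square variables with $i$ degrees of freedom. Clearly $\E Z_j=1$. The
expectation of $(i/\chi_i^2)^{1/4}$ is finite for $i=1,2$. For $i\ge3$ it is at
most $(\E\{i/\chi_i^2\})^{1/4}=(i/(i-2))^{1/4}$. Since
$\prod_{i=3}^j i/(i-2)\le j^2$, we get $\E Z_j^{-1/4}\le C_0j^{1/2}$ with an
absolute constant $C_0$.

The function $z+z^{-1/4}$ is convex on $(0,\infty)$, so Jensen's inequality gives
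\[
\E\{\theta_j+\theta_j^{-1/4}\}\le\E\{Z_j+Z_j^{-1/4}\}\le1+C_0n^{1/2}.
\]
By Markov's inequality, the probability that $\theta_j+\theta_j^{-1/4}>n^3$ for
at least one $j\in\{1,\dots,n\}$ is at most $(1+C_0)n^{-3/2}$. Outside this event
$n^{-12}\le\theta_j\le n^3$.
\end{proof}

The second lemma locates every term of (\ref{ej}) that is nearly the largest
(cf. \cite{Ha,JKM}).

\begin{lemma}\label{l:peak}
Let $A\ge0$ be an $n\times n$ matrix, $t>0$, $T\ge1$ and $0\le k\le n$. If
$t^je_j(A)\le T\,t^ke_k(A)$ for all $j$, then
\[
\Big|\psi_A(t)-\frac kn\Big|^2\le\frac{\log((n+1)T)}{2n}.
\]
\end{lemma}

\begin{proof}
Let $S$ be a sum of independent Bernoulli variables with means
$t\lambda_i/(1+t\lambda_i)$, where $\lambda_1,\dots,\lambda_n$ are the eigenvalues
of $A$. Then $\E S=n\psi_A(t)$ and $\Prob\{S=j\}=t^je_j(A)/\det(1+tA)$. The
hypothesis and Hoeffding's inequality give, respectively, the two bounds
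\[
\frac1{(n+1)T}\le\Prob\{S=k\}\le\exp\{-2n(\psi_A(t)-k/n)^2\}. \qedhere
\]
\end{proof}

The following corollary is not needed for the convergence. It shows that
$\diamond$ agrees with its analytic description in \cite[(3.10)--(3.12)]{Pa}. It
suffices to consider $z=-\xi<0$, since these points determine the Stieltjes
transform.

\begin{corollary}\label{c:system}
Let $\nu=\nu_K\diamond\nu_R$. For every $\xi>0$ the system
\[
h=\int\frac{\lambda\,\nu_R(d\lambda)}{\kappa\lambda+\xi},\qquad
\kappa=\int\frac{\lambda\,\nu_K(d\lambda)}{h\lambda+1}
\]
has exactly one solution with $h,\kappa>0$, and
\[
f_\nu(-\xi)=\frac{1-h\kappa}{\xi}=\int\frac{\nu_R(d\lambda)}{\kappa\lambda+\xi}.
\]
\end{corollary}

\begin{proof}
With $a=h\kappa$, the system reads $\psi_R(\kappa/\xi)=\psi_K(h)=a$. Its positive
solutions are thus the pairs $h=\tau_K(a)$, $\kappa=\xi\tau_R(a)$ with
$a\in(0,p)$ and $t(a)=1/\xi$. By (\ref{char}), $t(a)=\tau_\nu(a)$ is continuous,
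increases strictly, and tends to 0 as $a\to0$. It tends to infinity as $a\to p$,
because $\tau_K$ or $\tau_R$ does. So there is exactly one such $a$. For it
$\psi_\nu(1/\xi)=h\kappa=\psi_R(\kappa/\xi)$, and (\ref{stiel}) gives the
formulas for $f_\nu$.
\end{proof}

It remains to prove the law of large numbers for the layers, which is well known
(see \cite{Po} and \cite[Lemma 3.11]{Pa}).

\begin{lemma}\label{l:forward}
Under the hypotheses of Theorem \ref{t:main}, $\nu_{K_n^l}\to\nu_{K^l}$ weakly
with probability 1 for every $l$.
\end{lemma}

\begin{proof}
Given the input and the first $l-1$ layers, the variables $y^l_1,\dots,y^l_n$ are
independent and centered Gaussian, of variance
$q_n^l=n^{-1}\|x^{l-1}\|^2+\sigma_b^2$. Suppose that $q_n^l\to q^l$ with
probability 1, which for $l=1$ is (\ref{q1}). Let $g$ be a Borel function with
values in $[0,1]$, and put $G(q)=\E\{g(\gamma\sqrt q)\}$. Hoeffding's inequality,
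applied conditionally, gives
\[
\Prob\Big\{\Big|n^{-1}\sum_{j=1}^n g(y_j^l)-G(q_n^l)\Big|\ge n^{-1/4}\Big\}
\le2e^{-2\sqrt n}.
\]
The function $G$ is continuous on $(0,\infty)$, because the Gaussian density
depends continuously in $L^1$ on its variance. By the Borel--Cantelli lemma,
$n^{-1}\sum_jg(y_j^l)\to G(q^l)$ with probability 1. Taking
$g=\varphi^2/\sup\varphi^2$, we get $q_n^{l+1}\to q^{l+1}$, so the argument
applies to every $l$ in turn. Taking for $g$ the indicators of the sets
$\{(\varphi')^2\le s\}$ with rational $s$, we get the assertion.
\end{proof}

\end{document}
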